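# Sharp Partition Recovery in General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a piece-wise constant signal in sub-Gaussian noise of level $\sigma$ on a connected graph with $n$ nodes, and wish to recover its level sets. For two pieces, Yu, Madrid Padilla and Rinaldo (2022) obtained an error of order $\kappa^{-2}\sigma^2 b\log n$, where $\kappa$ is the jump size and $b$ is the effective resistance weight of the cut. We treat any number of pieces, with $\kappa$ the smallest gap between two levels, $\Delta$ the smallest piece size and $b$ the largest boundary of a single piece. If $\kappa^2\Delta\gtrsim\sigma^2 b\log(en/\Delta)$, a nearly linear-time algorithm has error of order $\kappa^{-2}\sigma^2 bL$, where $L=\log\{e+n\min(\kappa^2/\sigma^2,1)/b\}$. Lower bounds match both the condition and the rate, logarithms included. The algorithm needs either the number of pieces or an upper bound on $b$, and we prove that some such information is necessary. For two pieces, we show that the minimax risk on the least favourable graph is asymptotically $2\kappa^{-2}\sigma^2 bL$.

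## 1 INTRODUCTION

Measurements in epidemiology, imaging and sensor monitoring are often indexed by the nodes of a network, and the object of interest is where their mean takes each of its values. On a chain graph this is change point localisation. On an arbitrary graph, the reference result is Theorem 1 of Yu et al. (2022). It concerns partitions known to have two elements, and shows that a weighted $\ell_0$-penalised estimator, adapted from Fan and Guan (2018), has an error governed by the effective resistance of the cut.

That theorem leaves three questions open. Its upper bound and the accompanying lower bound differ by a logarithmic factor. Its running time is cubic in the number of edges, and the authors ask whether a faster method can do as well. Finally, for a general number of pieces they conjecture that $\kappa^2\Delta\gtrsim\sigma^2n\log n$ is needed and that the error scales with $n$ in place of the cut size. Our contributions are as follows.

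- For any number of pieces, we determine the signal-to-noise threshold and the localisation rate up to absolute constants, in the worst case over graphs (Proposition 1 and Theorem 4). Both depend on the largest boundary of one piece rather than on the total boundary. The algorithm runs in nearly linear time and adapts to $\kappa$, $\Delta$ and the boundary size.
- The same rate holds for an unknown number of pieces, given an upper bound on the boundary (Theorem 5). With neither kind of information, recovery can fail even polynomially far above the threshold (Proposition 3).
- For two pieces, we identify the exact asymptotic constant (Proposition 2 and Theorem 6).

### 1.1 Problem Setup

**Assumption 1 (Model).** The graph $G=(V,E)$ is connected and has $n$ nodes. We observe $Y_i=\mu_i^*+\varepsilon_i$, $i\in V$. The errors are independent and satisfy $\mathbb Ee^{u\varepsilon_i}\le e^{u^2\sigma^2/2}$ for all $u\in\mathbb R$, with $\sigma$ known. The distinct values of $\mu^*$ are $f_1<\dots<f_{K^*}$, and $\mathcal S^*=\{S_1,\dots,S_{K^*}\}$ with $S_k=\{i:\mu_i^*=f_k\}$.

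As in Yu et al. (2022), the loss is the Hausdorff distance between partitions,
$$d_{\mathrm H}(\mathcal A,\mathcal B)=\max\Big\{\max_{A\in\mathcal A}\min_{B\in\mathcal B}|A\triangle B|,\ \max_{B\in\mathcal B}\min_{A\in\mathcal A}|A\triangle B|\Big\}.$$

### 1.2 Notation

The effective resistance $r(i,j)$ of an edge is the probability that it belongs to a uniformly random spanning tree. For $S\subset V$, let $|\partial_r(S)|$ be the total effective resistance of the edges leaving $S$. Equivalently, it is the expected number of tree edges leaving $S$. For edge weights $w$, let $|\partial_w(\mathcal S^*)|$ be the total weight of the edges joining different pieces, and let $w(E)$ be the total weight of all edges. Write $\mathcal D=\{1,2,4,\dots\}\cap[1,n]$. The letters $c$ and $C$ denote positive absolute constants.

## 2 INFORMATION THEORETIC BOUNDS

**Definition 1.** For $K^*\ge2$, let
$$\Delta=\min_k|S_k|,\qquad \kappa=\min_{k\ne l}|f_k-f_l|,\qquad b^*=\max_k|\partial_r(S_k)|,$$
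and for $b\ge1$ let
$$L(\kappa,b)=\log\Big\{e+\frac nb\min\Big(\frac{\kappa^2}{\sigma^2},1\Big)\Big\}.$$

A spanning tree crosses every cut and has $n-1$ edges, so $1\le b^*\le|\partial_r(\mathcal S^*)|\le n-1$. When $K^*=2$, the parameters $\Delta$, $\kappa$ and $b^*=|\partial_r(\mathcal S^*)|$ are those of Yu et al. (2022).

When $K^*\ge3$, our $\kappa$ compares all pairs of levels, whereas theirs compares only adjacent pieces. Adjacent jumps alone cannot suffice. Split a chain into four equal intervals and consider the means $(0,a,0,a+\delta)$ and $(0,a,\delta,a)$. Both have three level sets, and the two partitions are at distance $n/4$. Yet the distributions become indistinguishable as $\delta\to0$, however large $a$ is.

Let $\mathcal P(G,K,\kappa,\Delta,b)$ be the set of models on $G$ with $\mathcal N(0,\sigma^2)$ errors, $K$ pieces of size at least $\Delta$, level gaps at least $\kappa$, and $b^*\le b$. Its minimax risk is
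$$R(G,K,\kappa,\Delta,b)=\inf_{\widehat{\mathcal S}}\sup_{P\in\mathcal P(G,K,\kappa,\Delta,b)}\mathbb E_P\,d_{\mathrm H}(\widehat{\mathcal S},\mathcal S^*).$$
In statements about this class, $L=L(\kappa,b)$.

**Proposition 1.** *Let $G$ be the chain graph. Suppose that $K\ge2$, $b\ge4$, $3b\le\Delta\le n/(2K)$ and $\kappa^2\le\sigma^2L$. Then*
$$R(G,K,\kappa,\Delta,b)\ge c\min\{\Delta,\ \kappa^{-2}\sigma^2bL\}.$$
*In particular, if $\kappa^2\Delta\le\gamma\sigma^2b\log(en/\Delta)$ for some $\gamma\ge1$, then the risk is at least $c\Delta/(2\gamma)$.*

Thus an error of smaller order than $\Delta$ requires $\kappa^2\Delta/\{\sigma^2b\log(en/\Delta)\}\to\infty$. To identify the constant in the rate, we consider sequences of parameters with $\Delta\le n/4$ and
$$b\to\infty,\qquad \frac{\sigma^2L}{\kappa^2}\to\infty,\qquad\frac{\kappa^2\Delta}{\sigma^2bL}\to\infty.\tag{1}$$
The second condition holds, for example, whenever $\kappa/\sigma$ is bounded and the third condition holds.

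**Proposition 2.** *Under (1), there are trees $G$ with $R(G,2,\kappa,\Delta,b)\ge\{2-o(1)\}\kappa^{-2}\sigma^2bL$.*

The last result of this section shows that a large signal-to-noise ratio alone does not determine the number of pieces.

**Proposition 3.** *Let $\mathcal Q$ be the set of Gaussian models on the chain graph with $K^*\in\{2,3\}$ and $\kappa^2\Delta\ge\sigma^2b^*n^{1/6}/3$. Then*
$$\inf_{\widehat{\mathcal S}}\sup_{P\in\mathcal Q}\mathbb E_P\,d_{\mathrm H}(\widehat{\mathcal S},\mathcal S^*)\ge\{1/4-o(1)\}n.$$

### 2.1 Connections with Other Literature

On chain graphs, optimal localisation is understood when the change points are individually detectable (Wang et al., 2020; Verzelen et al., 2023). In our setting a level set may contain short, undetectable intervals, and these produce the factor $L$. Brunel (2018) found such a logarithm for a single unknown segment. The constant 2 in Proposition 2 is the familiar Gaussian threshold of scan statistics and variable selection (Arias-Castro et al., 2005; Butucea et al., 2018). The substance of Theorem 6 below is that no graph and no shape of the pieces is harder.

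Several regions can be localised when their geometry is restricted. Examples include lattices (Madrid Padilla et al., 2021; Wang and Zheng, 2025; Bonnerjee et al., 2026), spheres (Su et al., 2026) and Euclidean domains (Huang and Sang, 2025). Those results can be stronger within their classes of shapes, but they do not cover arbitrary graphs.

For de-noising on arbitrary graphs, Fan and Guan (2018) obtained the minimax rate $\sigma^2s\log(en/s)$, where $s$ is a known bound on the total boundary. Rounding their estimator to known levels misclassifies $O\{\kappa^{-2}\sigma^2s\log(en/s)\}$ nodes. Our rate replaces $s$ by $b^*$, which may be smaller by a factor of order $K^*$. It also has a smaller logarithm for weak signals.

## 3 CONSISTENT PARTITION RECOVERY

Our estimators are built from local averages. Given a spanning tree and an integer $g\le n$, list the nodes in the order in which a depth-first search first visits them. Cut the list into $\lfloor n/g\rfloor$ consecutive *$g$-blocks*. Each has $g$ nodes except the last, whose size lies in $[g,2g)$.

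Fix a confidence parameter $x\ge1$, and let $M$ be the smallest odd integer that is at least $128(x+\log n)$. Independently of $Y$, draw $M$ independent spanning trees, each within total variation distance $1/32$ of uniform. Anari et al. (2021) show that a spanning tree within total variation distance $\epsilon$ of uniform can be drawn in time $O\{|E|\log|E|\log(|E|/\epsilon)\}$.

For $g\in\mathcal D$, let $Z_i(g)$ be the median, over the $M$ trees, of the average of $Y$ on the $g$-block containing $i$. For $t\in\mathbb R$, $h\in\mathcal D$ and $\rho>0$, define
$$A(t,h,\rho)=\big\{i:\ |Z_i(g)-t|\le\rho\,(h/g)^{3/4}\ \text{ for all }g\in\mathcal D,\ g\le h\big\}.\tag{2}$$
The finer scales in (2) guard against a mixture of two distant levels imitating a third. An exponent above $1/2$ makes the noise summable over scales, and an exponent below $1$ makes the contamination summable over pieces.

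For $\beta\ge1$ and $D\in\mathcal D$, let $h_{\beta,D}$ be the largest element of $\mathcal D$ not exceeding $\max\{1,2^{-19}D/\beta\}$, and let
$$\rho_{\beta,D}^2=2^{27}\sigma^2\,\frac{\beta\log(en/D)+x}{D}.$$
Let $F(\beta,D)$ be a subset of largest cardinality of
$$\{t\in\mathbb R:\ |A(t,h_{\beta,D},\rho_{\beta,D})|\ge D/2\}\tag{3}$$
among those whose points are at least $16\rho_{\beta,D}$ apart. These are the candidate levels. We have not optimised the numerical constants.

**Algorithm 1.** *Input: $G$, $Y$, $\sigma$, $x$, and either $K^*$ or a bound $b\ge1$.*

1. If $K^*$ is given, let $\beta$ range over the powers of two in $[1,2n]$ and $D$ over $\mathcal D$. Among the pairs with $|F(\beta,D)|=K^*$, select one with the largest $\beta$. If $b$ is given, set $\beta=b$ and select the largest $D$ maximising $|F(b,D)|$.
2. If no pair is selected, or the selected set has at most one point, return $\{V\}$. Otherwise call its points $\widehat f_1<\dots<\widehat f_{\widehat K}$, and let $\widehat\kappa$ be their smallest gap.
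3. For $h\in\mathcal D$, let $A_k(h)=A(\widehat f_k,h,\widehat\kappa/4)$ and $v(h)=64n\exp\{-h\widehat\kappa^2/(800\sigma^2)\}$. Choose $\widehat h\in\mathcal D$ minimising
$$\mathrm{Crit}(h)=v(h)+\max_{g\in\mathcal D,\,g\le h}\Big\{\max_k|A_k(h)\triangle A_k(g)|-2v(g)\Big\}_+.$$
4. The sets $A_k(\widehat h)$ are disjoint. Share the remaining nodes among them as equally as possible, and return the resulting sets $\widehat S_1,\dots,\widehat S_{\widehat K}$.

Several ingredients are borrowed. Depth-first linearisation appears in Herbster et al. (2008) and Madrid Padilla et al. (2018). Cesa-Bianchi et al. (2013) combined it with random spanning trees and voting, and Sharpnack et al. (2013) used random spanning trees for detection. Definition (2) is related to the intersection of confidence intervals of Goldenshluger and Nemirovski (1997). Step 3 is a selection rule in the style of Goldenshluger and Lepski (2011).

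**Assumption 2 (Signal-to-noise ratio).** For a number $b\ge b^*$ and a sufficiently large absolute constant $C_{\mathrm{SNR}}$,
$$\kappa^2\Delta\ge C_{\mathrm{SNR}}\,\sigma^2\{b\log(en/\Delta)+x\}.$$

### 3.1 The Case of Known $K^*$

**Theorem 4.** *Let $K^*\ge2$ be arbitrary, and suppose that Assumptions 1 and 2 hold with $b=b^*$. With probability at least $1-4e^{-x}$, Algorithm 1 with input $K^*$ returns $K^*$ pieces and*
$$d_{\mathrm H}(\widehat{\mathcal S},\mathcal S^*)\le\max_k|\widehat S_k\triangle S_k|\le C\,\frac{\sigma^2}{\kappa^2}\{b^*L(\kappa,b^*)+x\}.\tag{4}$$
*Its running time is $O\{(x+\log n)|E|\log^2n\}$.*

When $\kappa^2\le\sigma^2L$ and $x=L$, the exceptional event contributes at most $4ne^{-L}\le4\kappa^{-2}\sigma^2b^*L$ to the risk, so the rate also holds in expectation. By Proposition 1, neither the rate nor the term $b\log(en/\Delta)$ in Assumption 2 can be improved by more than a constant factor.

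### 3.2 The Case of Unknown $K^*$

**Theorem 5.** *Suppose that Assumption 1 holds, and run Algorithm 1 with input $b$. The running time is as in Theorem 4, and the following hold with probability at least $1-4e^{-x}$.*

*(i) If $K^*=1$, the output is $\{V\}$.*

*(ii) If $K^*\ge2$ and Assumption 2 holds, then $\widehat K=K^*$, the bound (4) holds, and*
$$\max_k|\widehat f_k-f_k|^2\le C\sigma^2\{b\log(en/\Delta)+x\}/\Delta.\tag{5}$$

The error bound (4) involves the true $b^*$, so a conservative input $b$ affects only Assumption 2. Both theorems rest on Lemma 11. It shows that, for any $\beta\ge b^*$, the set $F(\beta,D)$ has at most $K^*$ points, and that it can have $K^*$ points only if all of them are accurate.

### 3.3 The Exact Constant when $K^*=2$

**Algorithm 2.** *Input: $G$, $Y$, $\sigma$, the class parameters $\kappa$ and $b$, and $\eta\in(0,1/4)$.*

1. Run Algorithm 1 with input $b$ and $x=L$. If it does not find two levels, return $\{V\}$. Otherwise set $\widehat t=(\widehat f_1+\widehat f_2)/2$.
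2. Draw a new spanning tree $T$ within total variation distance $1/n$ of uniform, and form its $g$-blocks with $g=\lceil\sigma^2\sqrt L/\kappa^2\rceil$. Call the first node $v$ of each block its *leader*, and let $\overline Y_v$ be the block average.
3. Repeatedly delete the leaves of $T$ that are not leaders. Then remove each non-leader of degree two, joining its two neighbours. Call the resulting tree $T'$.
4. By dynamic programming, find a $\{0,1\}$-labelling $\widehat s$ of $T'$ maximising
$$\frac{g\kappa}{\sigma^2}\sum_{\text{leaders }v}s_v(\overline Y_v-\widehat t)-\lambda\,\#\{\text{edges }(u,v)\text{ of }T':s_u\ne s_v\},\qquad\lambda=\frac{L}{1-2\eta}.$$
5. Give each node of $G$ the label of its leader. If all labels agree, change one. Return the two classes.

**Theorem 6.** *Under (1), for each fixed $\eta$, Algorithm 2 satisfies*
$$\mathbb E_P\,d_{\mathrm H}(\widehat{\mathcal S},\mathcal S^*)\le\frac{2+o(1)}{(1-2\eta)(1-3\eta)}\,\frac{\sigma^2bL}{\kappa^2},$$
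*uniformly over connected graphs $G$ with $n$ nodes and $P\in\mathcal P(G,2,\kappa,\Delta,b)$. The same holds for sub-Gaussian errors. Consequently,*
$$\max_G R(G,2,\kappa,\Delta,b)=\{2+o(1)\}\,\frac{\sigma^2\,b\,L(\kappa,b)}{\kappa^2}.$$

### 3.4 Comparisons with Yu et al. (2022)

Their Theorem 1 takes $K^*=2$ as known, fixes weights $w\ge r$, and assumes
$$\kappa^2\Delta\gtrsim\sigma^2|\partial_w(\mathcal S^*)|\log\{w(E)\}\,\zeta_n,\qquad\zeta_n\to\infty.$$
It bounds the error by $C\kappa^{-2}\sigma^2|\partial_w(\mathcal S^*)|\log\{w(E)\}$, with probability at least $1-w(E)^{-c}$.

(a) *Rate and threshold.* Since $w(E)\ge n-1$ and $b^*\le|\partial_w(\mathcal S^*)|$, Theorem 4 with $x=\log w(E)$ gives this guarantee from the same prior knowledge. The improvement can be unbounded. Take $\Delta\asymp n$, $b^*\asymp\sqrt n$, $\kappa^2=\zeta\sigma^2/\sqrt n$ and $x=\log n$. Then (4) is of order $n\zeta^{-1}\log\zeta$, which is $o(n)$ for any $\zeta\to\infty$. Their theorem requires $\zeta/\log n\to\infty$.

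(b) *Number of pieces.* For separated levels, Theorems 4 and 5 show that the conjectured factor $n$ is unnecessary, in both the condition and the rate, once $K^*$ or the order of $b^*$ is known. The input $b=n$ is always valid, and it gives the rate (4) under their condition $\kappa^2\Delta\gtrsim\sigma^2n\log n$. Proposition 3 confirms part of their intuition, since without side information a polynomial loss in the condition is unavoidable.

(c) *Computation.* Their cost is $O\{|E|^3(Y_{\max}-Y_{\min})/\delta\}$ with $\delta\le\sigma/\sqrt n$. With $x=\log n$, ours is $O(|E|\log^3n)$.

## 4 CONCLUSION

We have found the threshold and the rate of partition recovery for any number of pieces, and the exact constant for two pieces. Optimality here is in the worst case over graphs. Well-connected graphs can be easier, and determining the risk of each individual graph remains open, as does the exact constant for $K^*\ge3$. Our results are theoretical, and the constants in Algorithm 1 would need calibration before practical use.

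## A PROOFS OF RESULTS IN SECTION 2

In both appendices we rescale so that $\sigma=1$. We write $z=n\min(\kappa^2,1)/b$, so that $L(\kappa,b)=\log(e+z)$.

For independent standard Gaussian variables $\xi_1,\dots,\xi_q$, let
$$\psi(q,t)=\mathbb P\Big(\max_{2\le j\le q}\xi_j>t+\xi_1\Big).$$
This is positive and decreasing in $t$. Since $\max_j\xi_j/\sqrt{2\log q}\to1$ in probability,
$$\psi(q,t)\to1\quad\text{if }q\to\infty\text{ and }\limsup\, t^2/\log q<2.\tag{6}$$

**Lemma 7.** *Let $U_1,\dots,U_K$ partition $V$, with $|U_2|\ge6s\ell$. Let $W_{a,j}$, for $1\le a\le s$ and $1\le j\le q$, be disjoint subsets of $U_1$ of size $\ell$, where $q\ge2$. For $J\in\{1,\dots,q\}^s$, put $W_J=\bigcup_aW_{a,J_a}$. Let $P_J$ be the Gaussian model with mean $\kappa$ on $W_J$ and mean $(k-1)\kappa$ on $U_k\setminus W_J$. Then every estimator satisfies*
$$\max_J\mathbb E_{P_J}d_{\mathrm H}(\widehat{\mathcal S},\mathcal S^*)\ge s\ell\,\psi(q,\kappa\sqrt\ell).$$

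*Proof.* **Reduction to the Hamming loss.** If $\widehat{\mathcal S}$ has an element $A$ containing more than half of $U_2$, and $|A\setminus U_2|\le2s\ell$, put $\widehat W=A\setminus U_2$. Otherwise put $\widehat W=\emptyset$. We claim that $|\widehat W\triangle W_J|\le d_{\mathrm H}(\widehat{\mathcal S},\mathcal S^*)$.

The left side is at most $3s\ell$, so we may assume $d_{\mathrm H}<3s\ell$. Then some $A\in\widehat{\mathcal S}$ has $|A\triangle(U_2\cup W_J)|\le d_{\mathrm H}<|U_2|/2$, and this $A$ contains more than half of $U_2$. If $|A\setminus U_2|\le2s\ell$, the claim follows. If not, then $d_{\mathrm H}>s\ell=|\widehat W\triangle W_J|$.

**The Bayes risk.** Draw $J$ uniformly, and let $p_{a,j}=\mathbb P(J_a=j\mid Y)$. Then
$$\mathbb E|\widehat W\triangle W_J|\ge\ell\sum_{a,j}\mathbb E\min(p_{a,j},1-p_{a,j})\ge\ell\sum_a\mathbb E\Big(1-\sum_jp_{a,j}^2\Big)\ge\ell\sum_a\Big(1-\mathbb E\max_jp_{a,j}\Big).$$
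Each last summand is the error probability of the posterior mode of $J_a$. The mode selects the set $W_{a,j}$ with the largest sum of observations, so this probability is $\psi(q,\kappa\sqrt\ell)$. ∎

**Proof of Proposition 1.** Let $U_1,\dots,U_K$ be consecutive intervals with $|U_k|=\Delta$ for $k\ge2$, so that $|U_1|\ge n/2+\Delta$. Set
$$s=\lfloor b/2\rfloor-1,\qquad\ell=\Big\lfloor\min\Big(\frac{\Delta}{6s},\frac L{\kappa^2}\Big)\Big\rfloor,\qquad q=\Big\lfloor\frac n{2s\ell}\Big\rfloor.$$
The hypotheses give $s\ge b/6$, $\ell\ge1$ and $q\ge12$. Take the $W_{a,j}$ to be disjoint intervals in $U_1$. Every edge of a tree has effective resistance one, so $b^*\le2s+2\le b$ and every $P_J$ belongs to the class.

We have $q\ge n/(4s\ell)\ge z/(4L)$. Hence $e^L=e+z\le5qL\le6qe^{L/3}$, and so $\kappa^2\ell\le L\le1.5\log(6q)$. By (6) and positivity, $\psi(q,\kappa\sqrt\ell)$ is bounded below by an absolute constant. Since $s\ell\ge\min(\Delta,bL/\kappa^2)/12$, Lemma 7 gives the first claim.

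For the second claim it suffices to show $bL/\kappa^2\ge\Delta/(2\gamma)$. Note that $\log(e+n/\Delta)\ge\frac12\log(en/\Delta)$. If $\kappa>1$, then $L\ge\log(e+n/\Delta)$ and we are done. If $\kappa\le1$, then $bL/\kappa^2=n\log(e+z)/z$, which decreases in $z$. Substituting the bound $z\le\gamma(n/\Delta)\log(en/\Delta)$ completes the proof. ∎

**Proof of Proposition 2.** First, (1) implies $L\to\infty$. Indeed, $L\ge L/\kappa^2$ when $\kappa>1$, and $z\ge\kappa^2\Delta/(bL)$ when $\kappa\le1$.

Fix $\eta\in(0,1)$, and set $s=\lfloor b\rfloor-1$, $\ell=\lfloor(2-\eta)L/\kappa^2\rfloor$ and $q=\lfloor n/(2s\ell)\rfloor$. By (1), eventually $6s\ell\le\Delta$. Build a tree by attaching paths to a central node, each by one edge. Use $sq$ paths $W_{a,j}$ of $\ell$ nodes, one path $U_2$ of $\Delta$ nodes, and one path containing all remaining nodes. Put $U_1=V\setminus U_2$.

Every $P_J$ has $b^*=s+1\le b$ and belongs to the class. Also $q\ge z/(8L)$, so $\log q\ge\{1-o(1)\}L$. Lemma 7 and (6) bound the risk below by $\{1-o(1)\}s\ell=\{2-\eta-o(1)\}bL/\kappa^2$. Letting $\eta$ tend to zero sufficiently slowly gives the result. ∎

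**Proof of Proposition 3.** Let $m=\lceil\sqrt n\rceil$ and $a=n^{-1/6}$, and let $I$ be a central interval of $m$ nodes. Set the mean to $-a$ on the left of $I$ and to $a$ on its right.

Under $P_0$, the mean is zero on $I$, so $K^*=3$, $\kappa=a$, $\Delta=m$ and $b^*=2$. Under $P_u$, for $u\in\{-1,1\}^I$, the mean on $I$ is $au$, so $K^*=2$, $\kappa=2a$, $\Delta\ge\lfloor(n-m)/2\rfloor$ and $b^*\le m+1$. All these models lie in $\mathcal Q$ for large $n$.

The uniform mixture $\overline P$ of the $P_u$ satisfies
$$\chi^2(\overline P,P_0)=\cosh(a^2)^m-1\le e^{ma^4/2}-1\to0.$$
The partition under $P_0$ contains $I$, so its distance from the partition under any $P_u$ is at least $\lfloor(n-m)/2\rfloor-m$. By the triangle inequality, the risk under $P_0$ plus the average risk under the $P_u$ is at least $\{1/2-o(1)\}n\{1-d_{\mathrm{TV}}(\overline P,P_0)\}$. ∎

## B PROOFS OF RESULTS IN SECTION 3

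A depth-first walk traverses each tree edge twice. Therefore, for any $S\subset V$,
$$\#\{g\text{-blocks meeting both }S\text{ and }V\setminus S\}\le2\,\#\{\text{tree edges leaving }S\}.\tag{7}$$
We also use the following fact. If the points of a finite set $X\subset\mathbb R$ are at least $2\rho$ from each other and from $t$, then
$$\sum_{t'\in X}\Big(\frac\rho{|t-t'|}\Big)^{4/3}\le2\sum_{j\ge1}(2j)^{-4/3}\le4.\tag{8}$$

Write $\bar h=h\mathbf 1\{h>1\}$, and set $b^*=0$ when $K^*=1$. Define the following exceptional sets.

- $B_k(g)$ consists of the nodes of $S_k$ whose $g$-block is not contained in $S_k$ for at least $M/4$ trees.
- $N(g,u)$ consists of the nodes whose $g$-block has noise average exceeding $u$ in absolute value for at least $M/4$ trees.
- $\mathcal N(h,\rho)$ is the union of $N\big(g,\tfrac\rho2(h/g)^{3/4}\big)$ over $g\in\mathcal D$ with $g\le h$. It shrinks as $\rho$ grows.

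**Lemma 8.** *The event $\mathcal E_1=\{|B_k(g)|\le2^{10}\bar gb^*\text{ for all }k\text{ and all }g\in\mathcal D\}$ has probability at least $1-e^{-x}$.*

*Proof.* Call a tree good for $k$ if at most $32b^*$ of its edges leave $S_k$. By Markov's inequality and the total variation bound, a tree fails to be good with probability at most $1/16$. By Hoeffding's inequality, outside an event of probability $K^*e^{-M/128}\le e^{-x}$, at most $M/8$ trees fail for each $k$.

In that case, every node of $B_k(g)$ lies in a block meeting both $S_k$ and its complement for at least $M/8$ good trees. By (7), such blocks cover at most $128gb^*$ nodes in each good tree. Thus $|B_k(g)|M/8\le128gb^*M$. Finally, $B_k(1)$ is empty. ∎

**Lemma 9.** *For fixed $h\in\mathcal D$, $\rho>0$ and $y\ge1$, with probability at least $1-e^{-y}$,*
$$|\mathcal N(h,\rho)|\le64ne^{-h\rho^2/16}+512y/\rho^2.$$
*If $h\rho^2<16$, the inequality holds surely.*

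*Proof.* If $h\rho^2<16$, the right side exceeds $n$. So assume $\theta_0=h\rho^2/16\ge1$, and condition on the trees.

Fix $g$ and $u$, and put $\theta=gu^2/4$. Let $X_m$ count the $g$-blocks of tree $m$ whose noise average exceeds $u$ in absolute value. It is a sum of at most $n/g$ independent indicators, each with mean at most $2e^{-2\theta}$. Hence
$$\mathbb Ee^{\theta X_m}\le\exp\{2(n/g)e^{-\theta}\}.$$
By Jensen's inequality, the same bound holds for $\overline X=M^{-1}\sum_mX_m$. Since $|N(g,u)|\le8g\overline X$, Markov's inequality gives, with probability at least $1-e^{-y'}$,
$$|N(g,u)|\le16ne^{-\theta}/\theta+32y'/u^2.$$

Apply this for $0\le j\le\log_2h$ with $g=2^{-j}h$, $u=2^{3j/4}\rho/2$ and $y'=y+j+1$, so that $\theta=2^{j/2}\theta_0$. The failure probabilities sum to less than $e^{-y}$. The bounds sum to at most
$$16ne^{-\theta_0}\sum_{j\ge0}2^{-j/2}+\frac{128y}{\rho^2}\sum_{j\ge0}(j+2)2^{-3j/2},$$
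and both series are less than $4$. ∎

**Lemma 10.** *On $\mathcal E_1$, the following hold for all $k,t,h,\rho$, with $A=A(t,h,\rho)$ and $\mathcal N=\mathcal N(h,\rho)$.*

*(a) If $|t-f_k|\le\rho/2$, then $|S_k\setminus(A\cup\mathcal N)|\le2^{11}\bar hb^*$.*

*(b) If $|t-f_k|\ge2\rho$, then $|(S_k\cap A)\setminus\mathcal N|\le2^{13}\bar hb^*(\rho/|t-f_k|)^{4/3}$.*

*Proof.* Let $g\le h$ and $i\in S_k\setminus\{\mathcal N\cup B_k(g)\}$. For more than half of the trees, the $g$-block of $i$ lies in $S_k$ and has absolute noise average at most $\frac\rho2(h/g)^{3/4}$. Therefore
$$|Z_i(g)-f_k|\le\tfrac\rho2(h/g)^{3/4}.\tag{9}$$
In case (a), this gives $S_k\setminus(A\cup\mathcal N)\subset\bigcup_{g\le h}B_k(g)$, and the bound follows by summing over $g$.

In case (b), let $g$ be the smallest element of $\mathcal D$ with $2\rho(h/g)^{3/4}\le|t-f_k|$. Then $g\le h$, and (9) gives $(S_k\cap A)\setminus\mathcal N\subset B_k(g)$. If $g=1$, this set is empty. Otherwise $h>1$, and minimality gives
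$$g<2h(2\rho/|t-f_k|)^{4/3}\le8h(\rho/|t-f_k|)^{4/3}.\qquad∎$$

**Lemma 11.** *Let $\beta\ge\max(b^*,1)$ and $D\in\mathcal D$. Write $h=h_{\beta,D}$, $\rho=\rho_{\beta,D}$ and $F=F(\beta,D)$. Suppose that $\mathcal E_1$ holds and that $|\mathcal N(h,\rho)|\le D/4$.*

*(a) We have $|F|\le K^*$. If $|F|=K^*$, then for every $k$ the $k$th smallest point of $F$ is within $2\rho$ of $f_k$.*

*(b) If $K^*\ge2$, $D\le\Delta$ and $16\rho\le\kappa$, then $|F|=K^*$.*

*Proof.* The definition of $h$ gives $\bar hb^*\le2^{-19}D$.

(a) Call $t\in F$ *genuine* if $|t-f_k|<2\rho$ for some $k$, and match it to one such $k$. Call the other points of $F$ *spurious*. The points of $F$ are $16\rho$ apart, so the matching is injective and the matched levels are at least $12\rho$ apart. Let $I$ be the set of matched indices, and let $q$ be the number of spurious points.

For a spurious $t$, (3) and Lemma 10(b) give
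$$\frac D2\le|A(t,h,\rho)|\le\frac D4+\frac D{64}\sum_{k=1}^{K^*}\Big(\frac\rho{|t-f_k|}\Big)^{4/3}.$$
The sum is therefore at least $16$. By (8), the indices in $I$ contribute at most $4$. We now sum over the spurious points, and apply (8) again with each unmatched $f_k$ as the centre:
$$12q\le\sum_{k\notin I}\ \sum_{t\text{ spurious}}\Big(\frac\rho{|t-f_k|}\Big)^{4/3}\le4(K^*-|I|).$$
Thus $|F|=|I|+q\le|I|+(K^*-|I|)/3\le K^*$. Equality forces $|I|=K^*$ and $q=0$. The separation of $F$ then makes the matching order-preserving.

(b) By Lemma 10(a), $|A(f_k,h,\rho)|\ge\Delta-D/4-2^{-8}D\ge D/2$. All the true levels therefore belong to the set (3), and they are at least $16\rho$ apart. Hence $|F|\ge K^*$, and (a) gives equality. ∎

**Proof of Theorems 4 and 5.** In this proof $L=L(\kappa,b^*)$ when $K^*\ge2$. The constants $C$ do not depend on $C_{\mathrm{SNR}}$.

**Step 1.** For each pair $(\beta,D)$ examined by the algorithm, apply Lemma 9 with $y=\beta\log(en/D)+x$. Since $h_{\beta,D}\ge2^{-20}D/\beta$, we have $h_{\beta,D}\rho_{\beta,D}^2/16\ge8\log(en/D)$. The bound of the lemma is then at most
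$$64n\{D/(en)\}^8+2^{-18}D\le D/4.$$
Let $\mathcal E_2$ be the event that all these bounds hold. Its complement has probability at most
$$e^{-x}\sum_\beta\sum_{D\in\mathcal D}\{D/(en)\}^\beta\le e^{-x}\sum_\beta2e^{-\beta}\le2e^{-x}.$$
We work on $\mathcal E_1\cap\mathcal E_2$. If $K^*=1$, Lemma 11(a) proves Theorem 5(i). From now on $K^*\ge2$.

**Step 2.** Choose $D_0\in\mathcal D$ with $\Delta/2<D_0\le\Delta$. For Theorem 4, let $\beta_0$ be the power of two in $[b^*,2b^*)$. For Theorem 5, let $\beta_0=b$. By Assumption 2,
$$\rho_{\beta_0,D_0}^2\le C\{b\log(en/\Delta)+x\}/\Delta\le\kappa^2/256.$$
Lemma 11(b) gives $|F(\beta_0,D_0)|=K^*$. Under either selection rule, the selected pair therefore has $\beta\ge b^*$ and $|F(\beta,D)|=K^*$. For the second rule, this uses the upper bound in Lemma 11(a). The same lemma now yields
$$\max_k|\widehat f_k-f_k|\le2\rho_{\beta,D}\le\widehat\kappa/8,\qquad\text{and hence}\qquad\tfrac34\widehat\kappa\le\kappa\le\tfrac54\widehat\kappa.\tag{10}$$
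Under the second rule $D\ge D_0$. As $\rho_{b,D}$ decreases in $D$, (5) follows.

**Step 3.** Put $u=\kappa^2\Delta/b^*\ge C_{\mathrm{SNR}}$. Since $L\le\log(en/\Delta)+\log(1+u)$,
$$\frac{b^*L+x}{\kappa^2}\le\Delta\Big\{\frac1{C_{\mathrm{SNR}}}+\frac{\log(1+u)}u\Big\}.\tag{11}$$
The factor in braces can be made arbitrarily small by increasing $C_{\mathrm{SNR}}$.

Let $h_0$ be the smallest element of $\{1,2,4,\dots\}$ that is at least $2500L/\kappa^2$. Then $\bar h_0\le5000L/\kappa^2$, and $h_0\in\mathcal D$ by (11). At most $5L$ elements $g\le h_0$ of $\mathcal D$ satisfy $g\kappa^2\ge400$. Apply Lemma 9 to each of them with $\rho=\kappa/5$ and $y=x+2L$. For the other $g\le h_0$, its bound holds surely. On an event $\mathcal E_3$ of probability at least $1-e^{-x}$, we obtain
$$|\mathcal N(g,\kappa/5)|\le64ne^{-g\kappa^2/400}+C(x+L)/\kappa^2\qquad\text{for all }g\in\mathcal D,\ g\le h_0.\tag{12}$$
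We work on $\mathcal E_3$ as well.

**Step 4.** Let $\mathrm{err}(g)=\max_k|A_k(g)\triangle S_k|$ and $\widehat\rho=\widehat\kappa/4$. By (10), $\widehat\rho\ge\kappa/5$ and $|\widehat f_k-f_k|\le\widehat\rho/2$. Moreover, the levels $f_l$ with $l\ne k$ are at least $2\widehat\rho$ from each other and from $\widehat f_k$. Lemma 10 and (8) give
$$\mathrm{err}(g)\le|\mathcal N(g,\widehat\rho)|+C\bar gb^*\le|\mathcal N(g,\kappa/5)|+C\bar gb^*.$$
Also by (10),
$$64ne^{-g\kappa^2/400}\le v(g)\le64ne^{-g\kappa^2/1250}.$$
Combining these with (12),
$$\mathrm{err}(g)\le v(g)+U\quad\text{for all }g\in\mathcal D,\ g\le h_0,\qquad\text{where }U=C(b^*L+x)/\kappa^2.\tag{13}$$
Since $h_0\kappa^2\ge\max(2500L,\kappa^2)$,
$$v(h_0)\le64ne^{-L}e^{-\kappa^2/2500}\le\frac{64b^*e^{-\kappa^2/2500}}{\min(\kappa^2,1)}\le\frac{Cb^*}{\kappa^2}.$$

**Step 5.** The function $v$ is decreasing, so (13) and the triangle inequality give
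$$\mathrm{Crit}(\widehat h)\le\mathrm{Crit}(h_0)\le v(h_0)+2U.$$
If $\widehat h\le h_0$, then $\mathrm{err}(\widehat h)\le v(\widehat h)+U\le\mathrm{Crit}(\widehat h)+U$. If $\widehat h>h_0$, then
$$\mathrm{err}(\widehat h)\le\max_k|A_k(\widehat h)\triangle A_k(h_0)|+\mathrm{err}(h_0)\le\mathrm{Crit}(\widehat h)+3v(h_0)+U.$$
In both cases,
$$\mathrm{err}(\widehat h)\le4v(h_0)+3U\le C(b^*L+x)/\kappa^2.$$
By (11) this is less than $\Delta$, so every $A_k(\widehat h)$ is non-empty. At most $K^*\mathrm{err}(\widehat h)$ nodes are unassigned, so each piece receives at most $\mathrm{err}(\widehat h)$ of them. This proves (4) on $\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3$, an event of probability at least $1-4e^{-x}$.

**Step 6.** Drawing the trees costs $O(M|E|\log^2n)$, and computing all the $Z_i(g)$ costs $O(Mn\log n)$. For fixed $h$ and $\rho$, the set $\{t:i\in A(t,h,\rho)\}$ is empty or a closed interval of length at most $2\rho$. Sorting the endpoints and selecting points greedily from the left therefore yields $F(\beta,D)$ in time $O(n\log n)$. There are $O(\log^2n)$ pairs $(\beta,D)$. Storing each disjoint family $\{A_k(h)\}_k$ as a vector of labels, the remaining steps cost $O(n\log^2n)$. ∎

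**Proof of Theorem 6.** We use a Peierls-type argument, examining each connected component of the set of errors separately.

**Step 1.** Recall that (1) implies $L\to\infty$. Put $\omega=g\kappa^2\in[\sqrt L,\sqrt L+\kappa^2]$. By (1),
$$\omega\to\infty,\qquad\omega=o(L),\qquad g=o(n),\qquad ne^{-L}\le\frac b{\min(\kappa^2,1)}=o(bL/\kappa^2).\tag{14}$$
Eventually $\Delta\ge bL/\kappa^2\ge b/\min(\kappa^2,1)$, so $n/\Delta\le z$ and $\log(en/\Delta)\le2L$. Theorem 5 therefore applies with $x=L$. By (5), for large $n$ the event
$$\mathcal E=\{\widehat K=2,\ |\widehat t-(f_1+f_2)/2|\le\eta\kappa/2\}$$
has probability at least $1-4e^{-L}$. By (14), its complement contributes $o(bL/\kappa^2)$ to the risk.

**Step 2.** Condition on $T$. Let $\nu$ be the number of its edges joining $S_1$ to $S_2$, so that $\mathbb E\nu\le b+1$. Label the nodes of $T'$ by $s_v^*=\mathbf 1\{v\in S_2\}$. The edges of $T'$ correspond to edge-disjoint paths in $T$, so $s^*$ cuts at most $\nu$ of them. By (7), at most $2\nu$ blocks are *mixed*, meaning that they meet both pieces.

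Call a node of $T'$ an *anchor* if it leads a mixed block or is an endpoint of an edge cut by $s^*$. There are at most $4\nu$ anchors. There is at least one, because both pieces are non-empty.

Every non-leader in $T'$ has degree at least three, so $T'$ has at most $2n/g$ nodes. For a connected set $H$ of nodes of $T'$, let $p_H$ count its leaders and $d_H$ the edges leaving it. Summing degrees gives
$$2(|H|-1)+d_H\ge p_H+3(|H|-p_H),$$
and hence $|H|-1+d_H\le2(p_H+d_H)$. Suppose each edge of $T'$ is kept independently with probability $1/2$. The component of a node $u\in H$ then equals $H$ with probability $2^{-(|H|-1+d_H)}$. Consequently, for every node $u$,
$$\sum_{H\ni u,\ H\text{ connected}}4^{-(p_H+d_H)}\le1.\tag{15}$$

With $\overline\varepsilon_v$ the noise average on the block of $v$, define
$$\xi(H)=g\kappa\sum_{\text{leaders }v\in H}(1-2s_v^*)\,\overline\varepsilon_v.$$
The blocks are disjoint and have at least $g$ nodes, so $\mathbb Ee^{\theta\xi(H)}\le e^{\theta^2\omega p_H/2}$ for all $\theta$.

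**Step 3.** Work on $\mathcal E$, and let $H$ be a connected component of $\{v:\widehat s_v\ne s_v^*\}$. Each edge leaving $H$ is cut by exactly one of $s^*$ and $\widehat s$. Suppose that $\nu_H$ of them are cut by $s^*$ and $j_H$ by $\widehat s$, so that $d_H=\nu_H+j_H$. Let $m_H$ count the leaders of mixed blocks in $H$. Summed over the components, $\sum\nu_H\le\nu$ and $\sum m_H\le2\nu$.

Let $\kappa'=f_2-f_1\ge\kappa$, and let $\overline\mu_v$ be the average of $\mu^*$ on the block of $v$. The quantity $(2s_v^*-1)(\overline\mu_v-\widehat t)$ is at least $(1-\eta)\kappa'/2$ for an unmixed block, and at least $(1-\eta)\kappa'/2-\kappa'$ for a mixed block.

Flipping all the labels of $\widehat s$ on $H$ does not change which edges inside $H$ are cut, and it cannot increase the objective. Therefore
$$g\kappa\kappa'\{(1-\eta)p_H/2-m_H\}+\lambda j_H\le\xi(H)+\lambda\nu_H.\tag{16}$$

**Step 4.** We first treat the components that contain an anchor. For each anchor $u$, let
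$$\Gamma_u=\log\max\Big\{1,\sum_{H\ni u,\ H\text{ connected}}4^{-(p_H+d_H)}e^{\eta\xi(H)-\eta^2\omega p_H/2}\Big\}.$$
By (15), $\mathbb E(\Gamma_u\mid T)\le1$. By construction, every connected $H\ni u$ satisfies
$$\xi(H)\le\eta\omega p_H/2+\{2(p_H+d_H)+\Gamma_u\}/\eta.$$
For large $n$, we have $\omega\ge4/\eta^2$ and $\lambda\ge2/\eta$. If the term in braces in (16) is non-negative, we may replace $g\kappa\kappa'$ by $\omega$ there, and we obtain
$$(1-3\eta)\,\omega p_H/2\le(\lambda+2/\eta)\nu_H+\omega m_H+\Gamma_u/\eta.$$
If that term is negative, this inequality holds trivially. Distinct components contain distinct anchors. Summing over the components and using $g/\omega=\kappa^{-2}$,
$$\mathbb E\Big(\mathbf 1_{\mathcal E}\sum_{H\text{ with an anchor}}gp_H\ \Big|\ T\Big)\le\frac{2\nu(\lambda+2\omega+6/\eta)}{(1-3\eta)\kappa^2}.\tag{17}$$

**Step 5.** A component without an anchor has $\nu_H=m_H=0$. It is not the whole of $T'$, so $j_H=d_H\ge1$. By (16), it satisfies
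$$\xi(H)\ge(1-\eta)\omega p_H/2+\lambda d_H.$$
For a fixed connected $H$, Chernoff's bound with $\theta=1-2\eta$ shows that this has probability at most $\exp(-\theta\eta\omega p_H/2-Ld_H)$. For large $n$, we have $pe^{-\theta\eta\omega p/2}\le4^{-p}$ for all integers $p\ge0$, and $e^{-Ld}\le4e^{-L}4^{-d}$ for all $d\ge1$. Summing (15) over the at most $2n/g$ nodes of $T'$ gives
$$\mathbb E\Big(\mathbf 1_{\mathcal E}\sum_{H\text{ without an anchor}}gp_H\ \Big|\ T\Big)\le8ne^{-L}.\tag{18}$$

**Step 6.** Apart from the one label possibly changed in the last step of the algorithm, a misclassified node lies in a mixed block or has a mislabelled leader. The mixed blocks contain at most $4g\nu$ nodes, and only the last block can have more than $g$ nodes. Hence, on $\mathcal E$,
$$d_{\mathrm H}(\widehat{\mathcal S},\mathcal S^*)\le\sum_Hgp_H+4g\nu+g+1.$$
Combining (14), (17), (18) and $\mathbb E\nu\le b+1$,
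$$\mathbb E\,d_{\mathrm H}(\widehat{\mathcal S},\mathcal S^*)\le\frac{2b\lambda}{(1-3\eta)\kappa^2}+o(bL/\kappa^2),$$
where the remainder does not depend on $G$ or $P$. This is the first claim. Since $\eta$ is arbitrary, the second claim follows from Proposition 2. ∎
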